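\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\hwp}{\mathrm{HWP}}
\newcommand{\gop}{\mathrm{GOP}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Generalized Oberwolfach Problem with even cycle lengths and arbitrary multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For even $v$, the {\em Generalized Oberwolfach Problem} asks for a decomposition of $K_v-I$ into a prescribed list of $(v-2)/2$ two-factors. It has been solved when $v$ exceeds an unspecified bound. The known constructions for bipartite factors of all orders either restrict the number of isomorphism types or require the factors to be repeated. In this paper, we give a construction in which the cycle lengths of each factor are chosen separately. We show that for every $v\equiv0\pmod4$, there is a solution for every list of factors whose cycle lengths are multiples of $4$, except possibly if the list contains a $C_4$-factor. More generally, for every even $v$, it suffices that each factor consist of one cycle of length at least $8$ and any cycles whose lengths are multiples of $4$. Further cycles of length $2\pmod4$ are allowed if each factor has a cycle exceeding an explicit bound. In all of these results, the factors may be pairwise non-isomorphic.
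\end{abstract}

\section{Introduction}

A {\em $k$-factor} of a graph is a spanning subgraph in which every vertex has degree $k$, and a {\em $C_\ell$-factor} is a 2-factor whose cycles all have length $\ell$. A {\em decomposition} of a graph is a family of subgraphs containing each edge exactly once. For even $v$, we write $K_v-I$ for the complete graph of order $v$ with a 1-factor deleted. If $C$ is a cycle of a 2-regular graph $F$, then $|C|$ is its length and $F-C$ is the union of the other cycles. A path may consist of a single vertex.

Let $v=2M+2$, and let $F_1,\ldots,F_M$ be 2-regular graphs of order $v$. The {\em Generalized Oberwolfach Problem} $\gop(v;F_1,\ldots,F_M)$ asks for a decomposition of $K_v-I$ into 2-factors isomorphic to $F_1,\ldots,F_M$, respectively. With one isomorphism type this is the Oberwolfach Problem, and with two it is the Hamilton-Waterloo Problem. The instance with $\alpha$ $C_m$-factors and $\beta$ $C_n$-factors is denoted by $\hwp(v;m,n;\alpha,\beta)$.

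Glock, Joos, Kim, K\"uhn and Osthus~\cite{GJKKO} solved the Oberwolfach and Hamilton-Waterloo Problems for all sufficiently large orders, and Keevash and Staden~\cite{KS} did the same for the generalized problem; see~\cite{Dirac} for recent work on dense host graphs. These results provide no explicit bound on the order. Far less is known for all orders. The survey~\cite{Survey} records a complete answer for even orders up to $10$, and describes even the uniform case as widely open. Uniform factors of odd order are treated in~\cite{GOP}, and factors of a single type having a long cycle in~\cite{Flip}.

For bipartite factors, the basic tool is H\"aggkvist's lemma: doubling the vertices of an $n$-cycle gives a graph that decomposes into two copies of any bipartite 2-regular graph of order $2n$. It leads to the following results.

\begin{theorem}[\cite{BD,Haggkvist}]\label{BD}
Let $F_1,\ldots,F_M$ be bipartite. Then $\gop(v;F_1,\ldots,F_M)$ has a solution if every isomorphism type occurs an even number of times, or if exactly one type occurs an odd number of times and that number is at least $3$.
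\end{theorem}

\begin{theorem}[\cite{BDD}]\label{BDD}
Let $F$ and $F'$ be bipartite 2-regular graphs of order $v$, where $F'$ arises from $F$ by replacing each cycle with a 2-regular graph of the same order. If each $F_i$ is isomorphic to $F$ or $F'$, then $\gop(v;F_1,\ldots,F_M)$ has a solution.
\end{theorem}

Burgess, Danziger and Traetta~\cite{BDT} settled most of the remaining cases of $\hwp(v;2m,2n;\alpha,\beta)$. Among their possible exceptions are all instances in which $m$ and $n$ are even, neither divides the other, and $1\in\{\alpha,\beta\}$. Factors that occur only once are a recurring difficulty, since H\"aggkvist's lemma produces factors in isomorphic pairs.

In this paper, we give a construction with no condition on the multiplicities or on the number of types. In Section 2, we arrange the factors in a cyclic order and let consecutive factors exchange edges. Each factor may then choose its cycle lengths independently, subject to one parity condition for each pair of twin vertices. In Section 3, we give the tools needed to meet these conditions, to complete the factors, and to form cycles of length $2\pmod4$. Section 4 contains the main results. In particular, for every $v\equiv0\pmod4$, we solve the problem for every list drawn from the 2-regular graphs with cycle lengths divisible by $4$, with the $C_4$-factor as the only excluded graph. For every even $v$, we also solve it for all lists of bipartite factors that each have a cycle of length at least $v/2+8$.

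We do not settle the problem for all bipartite lists. For example, our theorems do not cover lists containing a $C_4$-factor or a $C_6$-factor.

\section{Exchanging edges between factors}

Throughout, $M\geq3$ and $v=2M+2$. We take $V(K_M)=\Z_M$ and $V(K_{2M})=\Z_M\times\Z_2$. The set $\{x\}\times\Z_2$ is the {\em cell} $x$, its two vertices are {\em twins}, and the edge joining them is a {\em twin edge}. For an edge $xy$ of $K_M$, the four edges of $K_{2M}$ between the cells $x$ and $y$ form the {\em block} $xy$. As in Walecki's construction (see~\cite{Alspach}), we classify the edges $xy$ of $K_M$ by their sums $x+y$.

A {\em scheme} consists of an orientation of some of the edges of $K_M$, and a matching $T$ of unoriented edges, such that
\begin{equation}\label{parity}
\mbox{every vertex has in-degree congruent to $M$ modulo $2$.}
\end{equation}
An edge is {\em open} if it is oriented or belongs to $T$, and {\em closed} otherwise.

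Fix a scheme. For $s,x\in\Z_M$, let $f_s(x)=0$ if $s\neq2x$ and the edge joining $x$ to $s-x$ is oriented towards $x$, and let $f_s(x)=1$ otherwise. By~\eqref{parity}, $\sum_s f_s(x)$ is even. Hence there are elements $u_s(x)\in\Z_2$ such that
\[
u_s(x)=u_{s-1}(x)+f_s(x)\qquad\mbox{for all } s,x\in\Z_M.
\]
Write $x^s$ for the vertex $(x,u_s(x))$. Thus $x^s=x^{s-1}$ exactly when the edge joining $x$ to $s-x$ exists and is oriented towards $x$. In particular,
\begin{equation}\label{diagonal}
x^{2x-1}\neq x^{2x}\qquad\mbox{for all } x\in\Z_M.
\end{equation}

We define spanning subgraphs $G_s$ of $K_{2M}$, for $s\in\Z_M$, by distributing each block $xy$ with $x+y=s$ as follows:
\begin{center}
$x^{s-1}y^{s-1}$ goes to $G_{s-1}$, \quad $x^sy^s$ goes to $G_{s+1}$, \quad the other two edges go to $G_s$.
\end{center}
The first two edges are distinct, since $xy$ is not oriented towards both of its ends. If $xy\in T$, we make one change. The two edges given to $G_s$ are then disjoint, and we replace them in $G_s$ with the twin edges of the cells $x$ and $y$. Since $T$ is a matching, the graphs $G_s$ decompose $K_{2M}-J$ for some 1-factor $J$. If $T=\emptyset$, then $J$ is the set of twin edges.

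We next describe $G_s$, now regarding $s$ as an integer. For each integer $d$ with $0\leq d\leq M$ and $d\equiv s\pmod2$, put
\[
x=\frac{s-d}{2},\qquad y=\frac{s+d}{2}.
\]
The {\em piece at position $d$} is the subgraph of $G_s$ induced by the cells $x$ and $y$. Its {\em left ports} are $x^{s-1}$ and $y^s$, and its {\em right ports} are $x^s$ and $y^{s-1}$. The vertex sets of the pieces partition $V(G_s)$. For $0<d<M$, we write $e(s,d)$ for the edge $xy$ of $K_M$. Each edge of sum $s$ occurs exactly once in this way. The pieces have the following forms.
\begin{enumerate}
\item If $xy$ is closed, the piece consists of an edge joining the left ports and a disjoint edge joining the right ports.
\item If $xy$ is oriented towards $x$, the piece consists of the isolated vertex $x^{s-1}=x^s$ and the path from $y^s$ to $y^{s-1}$ through the twin of $x^s$. The other orientation is symmetric.
\item If $xy\in T$, the piece consists of the edges $x^{s-1}x^s$ and $y^sy^{s-1}$.
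\item If $d\in\{0,M\}$, then $x=y$ in $\Z_M$. By~\eqref{diagonal}, the piece consists of two isolated vertices, each of which is both a left and a right port.
\end{enumerate}
In cases 2--4, the piece is a union of two disjoint paths, each from a left port to a right port. In cases 2 and 3, each of these paths has both ends in the same cell.

The other edges of $G_s$ come from the blocks of sums $s\pm1$, and they join consecutive pieces. Precisely, let $0<d<M$ with $d\not\equiv s\pmod2$, and let $x,y$ be the cells of the piece at position $d-1$, so that $x-1,y+1$ are the cells at position $d+1$. Then $G_s$ contains
\[
x^s(y+1)^s\qquad\mbox{and}\qquad y^{s-1}(x-1)^{s-1},
\]
which we call the {\em links at position $d$}. They match the right ports at position $d-1$ with the left ports at position $d+1$.

Positions depend on the integer chosen to represent $s\in\Z_M$. Replacing $s$ with $s+M$ replaces $d$ with $M-d$ and interchanges left and right.

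We say that $G_s$ has a {\em cut} at $d$ if $e(s,d)$ is closed.

\begin{lemma}\label{structure}
If $G_s$ has no cuts, it consists of two disjoint paths from the left ports of its first piece to the right ports of its last piece. If its cuts are $d_0<d_1<\cdots<d_t$, then its components are cycles of lengths $2(d_j-d_{j-1})$ for $1\leq j\leq t$, a path of order $2d_0$ joining the left ports of the first piece, and a path of order $2(M-d_t)$ joining the right ports of the last piece.
\end{lemma}

\begin{proof}
The links and the pieces of forms 2--4 carry two disjoint paths from left to right. A piece of form 1 joins the two paths on its left to each other, and likewise the two on its right. Finally, a cut at $d$ has exactly $2d$ vertices on its left, counting its own left ports.
\end{proof}

Each edge of $K_M$ controls a cut in only one graph $G_s$. Thus~\eqref{parity} is the only condition connecting the cycle lengths of different graphs.

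\section{Constructing 2-factorizations from schemes}

We begin with two lemmas whose proofs use standard ideas. The first adds the two missing vertices. It is a simple instance of the detachment method; compare~\cite{Hilton}.

\begin{lemma}\label{complete}
For $1\leq i\leq M$, let $F_i$ be a 2-regular graph of order $v$, and let $C_i$ be one of its cycles. Suppose that for some 1-factor $J$, the graph $K_{2M}-J$ decomposes into spanning subgraphs $H_1,\ldots,H_M$, where $H_i$ is the disjoint union of a copy of $F_i-C_i$ and two paths. Then $\gop(v;F_1,\ldots,F_M)$ has a solution.
\end{lemma}

\begin{proof}
Consider the $4M$ ends of these paths, where a one-vertex path has two ends at that vertex. Each vertex has degree $2M-2$ in $K_{2M}-J$, so exactly two ends lie at it. Pair the ends once according to their path, and once according to their vertex. The union of two perfect matchings is a bipartite multigraph, so we may label the ends $0$ and $1$ so that paired ends always receive different labels.

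Add vertices $\infty_0$ and $\infty_1$, and in each $H_i$ join every end labelled $\varepsilon$ to $\infty_\varepsilon$. Each edge between a new vertex and an old one is used exactly once. The two paths of $H_i$ become a single cycle, necessarily of length $|C_i|$. The unused edges form the 1-factor $J\cup\{\infty_0\infty_1\}$.
\end{proof}

The second lemma will be used to satisfy~\eqref{parity}.

\begin{lemma}\label{orient}
Let $L$ be a connected graph and let $p:V(L)\to\Z_2$. If $L$ contains a cycle or $p$ is identically zero, then all but at most one of the edges of $L$ can be oriented so that each vertex $x$ has in-degree congruent to $p(x)$ modulo $2$.
\end{lemma}

\begin{proof}
First suppose that $|E(L)|\equiv\sum_xp(x)\pmod2$, and orient every edge arbitrarily. The number of vertices with the wrong parity is even. Reversing each edge of a path between two of them corrects both and changes no other parity, so we may correct them all.

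Otherwise, leave one edge unoriented and apply this argument to the rest. If $L$ contains a cycle, choose an edge on a cycle. If not, then $p$ is identically zero and $L$ is a tree with an odd number of edges. In this case choose a pendant edge, and discard its leaf.
\end{proof}

The cycles in Lemma~\ref{structure} all have lengths divisible by $4$. To obtain other even lengths, we need cuts at positions of the other parity.

\begin{lemma}\label{switch}
Let $2\leq d\leq M-2$ with $d\not\equiv s\pmod2$, and put $x=(s-d+1)/2$ and $y=(s+d-1)/2$. Suppose that one of the following holds:
\begin{enumerate}
\item $r=s+1$, and $e(s,d-1)$ and $e(s,d+1)$ are oriented towards $y$ and $x-1$, respectively;
\item $r=s-1$, and $e(s,d-1)$ and $e(s,d+1)$ are oriented towards $x$ and $y+1$, respectively.
\end{enumerate}
Suppose also that $e(r,d)$ is open. Then the two links of $G_s$ at $d$ can be traded for two links of $G_r$, one at $d-1$ and one at $d+1$, with the following effect.
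\begin{enumerate}
\item[(a)] In $G_s$, the right ports at $d-1$ become adjacent, as do the left ports at $d+1$.
\item[(b)] In $G_r$, the right ports at $d-2$ are still joined to the left ports at $d+2$ by two disjoint paths whose internal vertices are exactly the vertices of the piece at $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=s$ in case 1 and $k=s-1$ in case 2, and set
\[
a=x^k,\qquad b=y^k,\qquad a'=(x-1)^k,\qquad b'=(y+1)^k.
\]
The assumed orientations ensure that in $G_s$ the right ports at $d-1$ are $a,b$, the left ports at $d+1$ are $a',b'$, and the links at $d$ are $ab'$ and $a'b$. The edges $ab$ and $a'b'$ are links of $G_r$ at $d-1$ and $d+1$, respectively. Move $ab$ and $a'b'$ to $G_s$, and move $ab'$ and $a'b$ to $G_r$. This gives (a).

In case 1, the piece of $G_r$ at $d$ has cells $x$ and $y+1$. The vertex $a$ is one of its left ports and $b'$ is one of its right ports. As they lie in different cells, they lie on different paths of this piece. Hence $ab'$ joins these paths into one path through all four vertices, from the other left port to the other right port. The links at those two ports are retained. The edge $ba'$ is the second path required in (b). Case 2 is the same, with $a'b$ inside the piece and $ab'$ as the second path.
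\end{proof}

We call this operation a {\em switch}. By (a), it acts on $G_s$ as a cut at $d$, again with $2d$ vertices on its left. By (b), the altered part of $G_r$ still carries two paths from left to right. Thus Lemma~\ref{structure} remains valid, with $d$ added to the cuts of $G_s$ and the cuts of $G_r$ unchanged. Several switches may be made together, provided that in each graph they use links at different positions.

\section{Main Results}

In the proofs below, we index the prescribed factors by a complete set of residues $s$ modulo $M$, and build $F_s$ from $G_s$.

\begin{theorem}\label{zero}
Let $v=2M+2\equiv0\pmod4$, and let $F_1,\ldots,F_M$ be 2-regular graphs of order $v$ whose cycle lengths are all divisible by $4$. If none of them is a $C_4$-factor, then $\gop(v;F_1,\ldots,F_M)$ has a solution.
\end{theorem}

\begin{proof}
Since $M$ is odd, we may index the factors by $s\in\{0,2,\ldots,2M-2\}$. The pieces of each $G_s$ are then at positions $0,2,\ldots,M-1$. Choose a cycle $C_s$ of $F_s$ with $|C_s|\geq8$. Let the other cycles have lengths $2\ell_1,\ldots,2\ell_t$, where $t\geq0$, and put $d_j=\ell_1+\cdots+\ell_j$. These numbers are even and at most $(v-8)/2=M-3$. Declare $e(s,d_1),\ldots,e(s,d_t)$ closed, and orient every other edge $e(s,d)$ with $d\leq M-3$ arbitrarily.

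The edges still to be treated are the edges $e(s,M-1)$, that is, the edges $z(z+1)$ for $z\in\Z_M$. Either close $z(z+1)$ or orient it towards $z$, whichever makes~\eqref{parity} hold at $z$. This choice affects no other in-degree, so we obtain a scheme with $T=\emptyset$.

Add the twin edge of the cell $s/2$ to $G_s$. This uses every twin edge once, and joins the two vertices of the piece at position $0$. By Lemma~\ref{structure}, $G_s$ now consists of a copy of $F_s-C_s$ together with
\begin{enumerate}
\item one path, containing the last piece, if $e(s,M-1)$ is oriented; or
\item one further cycle and one path of order $2$, if $e(s,M-1)$ is closed.
\end{enumerate}

Write $e(s,M-1)=z(z+1)$, so that $s\equiv2z+1\pmod M$. The right ports of the last piece are $z^{2z}$ and $(z+1)^{2z+1}$. By~\eqref{diagonal}, the edge joining their twins is
\[
g_z=z^{2z-1}(z+1)^{2z+2}.
\]
Each of the two edges of this block that were given to $G_{s-1}$ and $G_{s+1}$ contains one of these right ports. Hence $g_z$ belongs to $G_s$. In case 1 it lies on the path. In case 2 it joins the left ports of the last piece, and so lies on the further cycle. In either case, deleting it leaves a copy of $F_s-C_s$ and exactly two paths. By~\eqref{diagonal}, the edges $g_z$ form a 1-factor of $K_{2M}$, and the result follows from Lemma~\ref{complete}.
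\end{proof}

\begin{theorem}\label{two}
Let $v=2M+2\equiv2\pmod4$, and let $F_1,\ldots,F_M$ be 2-regular graphs of order $v$, each with exactly one cycle whose length is not divisible by $4$. If this cycle has length $6$ in at most $M/2$ of them, then $\gop(v;F_1,\ldots,F_M)$ has a solution.
\end{theorem}

\begin{proof}
Let $C_s$ be the exceptional cycle of $F_s$, so that $|C_s|\equiv2\pmod4$. Since $M$ is even, we may index the factors by $s\in\{0,1,\ldots,M-1\}$ so that $|C_s|\geq10$ whenever $s$ is even. Let the cycles of $F_s-C_s$ have lengths $2\ell_1,\ldots,2\ell_t$. Put $d_0=1$ if $s$ is odd and $d_0=2$ if $s$ is even, and let $d_j=d_{j-1}+\ell_j$. Then every $d_j\equiv s\pmod2$, and
\[
d_t=d_0+M+1-|C_s|/2\leq M-1.
\]
Declare $e(s,d_0),\ldots,e(s,d_t)$ closed.

Apply Lemma~\ref{orient}, with $p=0$, to each component of the graph formed by the remaining edges of $K_M$. Let $T$ be the set of edges left unoriented by the lemma. They lie in different components, so $T$ is a matching. As $M$ is even, we have a scheme, and the result follows from Lemmas~\ref{structure} and~\ref{complete}.
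\end{proof}

We now allow arbitrary even cycle lengths. Let $C$ be a cycle of a bipartite 2-regular graph $F$. Define $w(F,C)$ to be the total length of the cycles of $F-C$ whose lengths are $2\pmod4$, with one longest such cycle omitted. Thus $w(F,C)=0$ if there is at most one such cycle.

\begin{theorem}\label{general}
Let $F_1,\ldots,F_M$ be bipartite 2-regular graphs of order $v=2M+2$. For each $i$ let $C_i$ be a cycle of $F_i$, and let $w=\max_i w(F_i,C_i)$. If $|C_i|\geq w+22$ for every $i$, then $\gop(v;F_1,\ldots,F_M)$ has a solution.
\end{theorem}

\begin{proof}
Index the factors by
\[
\Sigma=\left\{\begin{array}{ll}
\{0,2,\ldots,2M-2\}, & \mbox{if $M$ is odd},\\
\{0,2,\ldots,M-2\}\cup\{M+1,M+3,\ldots,2M-1\}, & \mbox{if $M$ is even}.
\end{array}\right.
\]
For $s\in\Sigma$, let $r(s)=s+1$ if $s$ is even, and $r(s)=s-1$ if $s$ is odd. The map $r$ permutes the residues modulo $M$, and $r(s)+M$ is congruent modulo $2M$ to an element $s'$ of $\Sigma$. Thus $G_{r(s)}$ is $G_{s'}$ with its positions reversed. All switches that create cuts in $G_s$ will be made with $G_{r(s)}$.

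Fix $s\in\Sigma$. List the cycle lengths of $F_s-C_s$ as $2\ell_1,\ldots,2\ell_t$, where $\ell_1\leq\cdots\leq\ell_k$ are odd and $\ell_{k+1},\ldots,\ell_t$ are even. Choose $d_0\in\{3,4\}$ with $d_0+k\equiv s\pmod2$, and let $d_j=d_{j-1}+\ell_j$. We will give $G_s$ the cuts $d_0,\ldots,d_t$. Note that
\begin{equation}\label{room}
M-d_t=|C_s|/2-1-d_0\geq w/2+6.
\end{equation}
Call $d_j$ {\em irregular} if $d_j\not\equiv s\pmod2$. The irregular positions are $d_{k-1},d_{k-3},\ldots$, if any. They are at least $6$ apart, each is at distance at least $3$ from every other $d_j$, and each irregular position $d$ satisfies
\begin{equation}\label{early}
3\leq d\leq w/2+4\qquad\mbox{and}\qquad d\leq d_t-3\leq M-9.
\end{equation}

For each $s\in\Sigma$, close $e(s,d_j)$ whenever $d_j$ is not irregular. For each irregular $d$, orient $e(s,d-1)$ and $e(s,d+1)$ as in Lemma~\ref{switch}, with $r=r(s)$. The spacing noted above shows that these instructions concern distinct edges. By~\eqref{room} and~\eqref{early}, none of them concerns an edge at position $1$ or $M-1$, that is, an edge of the cycle $L=(0,1,\ldots,M-1)$. Orient all remaining edges outside $L$ arbitrarily. Now use Lemma~\ref{orient} on $L$ to make~\eqref{parity} hold at every vertex, and let $T$ consist of the edge of $L$ left unoriented, if there is one. This defines a scheme.

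It remains to make the switches. Applying~\eqref{room} to $s'$ shows that every intended cut of $G_{r(s)}$, in the positions determined by the integer $r(s)$, is at least $w/2+6$. Hence, by~\eqref{early}, $e(r(s),d)$ is open for every irregular position $d$ of $G_s$, and Lemma~\ref{switch} applies.

We check that these switches can be made together. The switch at $d$ uses links of $G_{r(s)}$ at $d-1$ and $d+1$. These positions are at most $w/2+5$, so they differ from the irregular positions of $G_{r(s)}$ itself. Different values of $d$ give different positions, since they are at least $6$ apart. As $r$ is a permutation, no other switch involves $G_{r(s)}$.

After all the switches, each $G_s$ has exactly its intended cuts. By Lemma~\ref{structure} and the remarks following Lemma~\ref{switch}, it consists of a copy of $F_s-C_s$ and two paths. Lemma~\ref{complete} completes the proof.
\end{proof}

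For uniform factors, Theorem~\ref{zero} allows any number of cycle lengths with any multiplicities. In particular, it removes the possible exceptions of~\cite{BDT} when $m$ and $n$ are both even.

\begin{corollary}
Let $\ell_1,\ldots,\ell_t\geq8$ be multiples of $4$, and let $\alpha_1,\ldots,\alpha_t$ be positive integers. Then $K_v-I$ has a decomposition with exactly $\alpha_i$ $C_{\ell_i}$-factors for $1\leq i\leq t$, and no other factors, if and only if each $\ell_i$ divides $v$ and $\sum_i\alpha_i=(v-2)/2$; here the $\ell_i$ are distinct. If $t=2$, the same holds when one of the lengths is $4$.
\end{corollary}

\begin{proof}
Necessity is clear. Sufficiency follows from Theorem~\ref{zero}, or from Theorem~\ref{BDD} when $t=2$ and one of the lengths is $4$.
\end{proof}

We end by collecting our sufficient conditions.

\begin{theorem}\label{combined}
Let $v=2M+2\geq8$, and let $F_1,\ldots,F_M$ be bipartite 2-regular graphs of order $v$. There is a solution to $\gop(v;F_1,\ldots,F_M)$ if cycles $C_i$ of $F_i$ can be chosen so that at least one of the following holds:
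\begin{enumerate}
\item for every $i$, $|C_i|\geq8$ and all cycle lengths of $F_i-C_i$ are divisible by $4$;
\item $|C_i|\geq w(F_j,C_j)+22$ for all $i$ and $j$;
\item $|C_i|\geq v/2+8$ for every $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Case 1 follows from Theorems~\ref{zero} and~\ref{two}, and case 2 is Theorem~\ref{general}. In case 3, every $F_j-C_j$ has order at most $v/2-8$. If none of these graphs has a cycle of length $2\pmod4$, then case 1 applies. Otherwise $v/2-8\geq6$. Since the cycle omitted in the definition of $w$ has length at least $6$, we then have $w(F_j,C_j)\leq v/2-14$ for every $j$, and case 2 applies.
\end{proof}

\end{document}
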